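\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\PSigmaL}{\mathrm{P\Sigma L}}
\newcommand{\PGammaU}{\mathrm{P\Gamma U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

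\begin{document}

\title[The largest class number of a primitive group]{The largest class number of a primitive permutation group with nonabelian socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a primitive group of degree $n$ with nonabelian socle $S^r$. Garzoni and Gill showed that $G$ has fewer than $n/2$ conjugacy classes unless it acts in product action with a component $A$ from an explicit list. For each such $A$, we find the exact maximum of the class number $k(G)$ once $r$ exceeds an absolute constant. We also find the best exponents valid for all $r$: for instance, $k(G)\leq n^{\log 13/\log 10}$ unless $A$ is an alternating or symmetric group acting on subsets. Along the way we prove a conjecture of Garzoni and Gill, and show that $k(X\wr H)\leq k(X)^r$ for all $H\leq S_r$ whenever $k(X)\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

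All groups in this paper are finite, and $k(G)$ is the number of conjugacy classes of $G$. We study how large $k(G)$ can be when $G$ is a primitive permutation group with nonabelian socle. Two families of almost simple groups play a special role.
\begin{enumerate}
\item[(A)] $A_d$ and $S_d$, with $d\geq 5$, acting on the $j$-subsets of $\{1,\ldots,d\}$, where $1\leq j<d/2$.
\item[(B)] Almost simple groups between $\PSL_d(q)$ and $\PGammaL_d(q)$, acting on the $1$-subspaces of $\F_q^d$.
\end{enumerate}
Call an almost simple primitive group \emph{exceptional} if its action is isomorphic to one in (A) or (B), or is equivalent to one in Table \ref{tab: exceptions}.

Let $G$ be primitive of degree $n$ with nonabelian socle $S^r$, where $S$ is simple. Garzoni and Gill \cite[Theorem 1.1]{GG} proved that $G$ falls under item (1) of Theorem \ref{t: main} below, or else $G\leq A\wr S_r$ acts in product action, with $A$ exceptional of socle $S$. In the second case they obtained $k(G)<n^{1.31}$ for $A$ in Table \ref{tab: exceptions}, and $k(G)<n^{1.9}$ for $A$ in (B). We replace these estimates by optimal ones.

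For $A$ almost simple with socle $S$, and for positive integers $a$ and $r$, put
\[
\kappa(A)=\max_{S\leq B\leq A}k(B),\qquad
M(a,r)=\max_{|H|=r}\ \frac1r\sum_{\substack{x,y\in H\\ xy=yx}}a^{r/|\langle x,y\rangle|},
\]
where $H$ runs over the groups of order $r$. Note that
\[
a^r/r\leq M(a,r)\leq a^r/r+ra^{r/2},
\]
and that $M(a,r)=(a^r+(r^2-1)a)/r$ if $r$ is prime. In the following statement the dichotomy and item (1) are those of \cite{GG}; the bounds in item (2) are our contribution.

\begin{theorem}\label{t: main}
There are absolute constants $C\geq 1$ and $r_0$ with the following property. If $G$ is a primitive group of degree $n$ with nonabelian socle $S^r$, $S$ simple, then at least one of (1) and (2) holds.
\begin{enumerate}
\item $k(G)<n/2$, and $k(G)=O(n^\delta)$ with $\delta<1$ absolute.
\item $G\leq A\wr S_r$ acts in product action on $n=m^r$ points, where $A$ is exceptional of degree $m$ with socle $S$. We have
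\[
k(G)\leq \frac{C}{r+C-1}\,\kappa(A)^r,\qquad\text{and}\qquad k(G)\leq M(\kappa(A),r)\ \text{ if } r\geq r_0.
\]
The last bound is attained for every $A$ and every $r\geq r_0$. Moreover, for all $r$:
\begin{itemize}
\item[(i)] If $A$ is in Table \ref{tab: exceptions}, then $k(G)\leq n^{\log 15/\log 12}$, with equality only for $M_{12}$ on $12$ points.
\item[(ii)] If $A$ is in (A), then $k(G)\leq p(d)^r$, where $p$ is the partition function.
\item[(iii)] If $A$ is in (B), then $k(G)\leq n^{\log 7/\log 5}$, with equality only for $\PGammaL_2(4)$ on $5$ points. If in addition $A\neq\PGammaL_2(4)$, then $k(G)\leq n^{\log 13/\log 10}$, with equality only for $\PGammaL_2(9)$ on $10$ points.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccc@{\qquad}ccc}
\hline\noalign{\smallskip}
$A$ & $m$ & $k(A)$ & $A$ & $m$ & $k(A)$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
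$M_{11}$ & 11, 12 & 10 & $\Sp_8(2)$ & 120, 136 & 81\\
$M_{12}$ & 12, 12 & 15 & $\SO_8^+(2)$ & 120 & 67\\
$M_{22}$ & 22 & 12 & $\Sp_6(2)$ & 28, 36 & 30\\
$M_{22}.2$ & 22 & 21 & $\PSp_4(3)$ & 27, 36, 40, 40 & 20\\
$M_{23}$ & 23 & 17 & $\PSp_4(3).2$ & 27, 36, 40, 40, 45 & 25\\
$M_{24}$ & 24 & 26 & $\PSU_4(3).2^2$ & 112 & 59\\
$A_7$ & 15, 15 & 9 & $\PGammaU_4(3)$ & 112 & 61\\
$S_8$ & 35 & 22 & $\PSU_3(3)$ & 28 & 14\\
$\PSL_2(11)$ & 11, 11 & 8 & $\PSU_3(3).2$ & 28 & 16\\
$\SO_8^-(2)$ & 119 & 60 & & & \\
\noalign{\smallskip}\hline\noalign{\medskip}
\end{tabular}
\caption{The exceptional groups outside (A) and (B), with their degrees, as found in \cite[Table 1]{GG}.}
\label{tab: exceptions}
\end{table}

Theorem \ref{t: main} rests on the following result, which applies to every almost simple group and does not involve primitivity.

\begin{theorem}\label{t: socle}
Let $A$ be almost simple with socle $S$, let $\kappa=\kappa(A)$, and let $S^r\leq G\leq A\wr S_r$. Then $k(G)\leq\kappa^r$. If $G$ permutes the $r$ factors transitively, then
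\[
k(G)\leq \frac{C}{r+C-1}\,\kappa^r,\qquad\text{and}\qquad k(G)\leq M(\kappa,r)\ \text{ if } r\geq r_0,
\]
where $C\geq 1$ and $r_0$ are absolute constants. If $S\leq B\leq A$ and $k(B)=\kappa$, then $k(B\wr H)=M(\kappa,r)$ for a suitable regular group $H\leq S_r$.
\end{theorem}

\begin{remark}\label{r: sharp}
(i) The exponents in Theorem \ref{t: main}(2) are $1.089\ldots$, $1.209\ldots$ and $1.113\ldots$. They cannot be lowered even for large $n$, because $k(A\wr C_r)\geq k(A)^r/r$.

(ii) The group $\PGammaL_2(4)=S_5$ also belongs to (A). Hence \emph{a primitive group of degree $n$ with nonabelian socle has at most $n^{\log 13/\log 10}$ classes, unless it acts in product action with a component in} (A).

(iii) Some condition on $r$ is needed for the bound $M(\kappa,r)$, since $k(A_5\wr S_3)=65$ and $M(5,3)=55$.
\end{remark}

\subsection{When is \texorpdfstring{$k(G)=o(n)$}{k(G)=o(n)}?}
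Theorem \ref{t: main} gives a complete criterion.

\begin{corollary}\label{c: little o}
Fix an exceptional group $A$ of degree $m$ with socle $S$. The primitive groups $S^r\leq G\leq A\wr S_r$ of degree $n=m^r$ satisfy $k(G)=o(n)$ as $r\to\infty$ if and only if $\kappa(A)\leq m$. In that case $k(G)=O(n/r)$, and $k(G)<n$ for all $r\geq2$. For $A$ in Table \ref{tab: exceptions}, the condition $\kappa(A)\leq m$ fails precisely when $(A,m)$ is $(M_{12},12)$, $(M_{24},24)$ or $(\Sp_6(2),28)$.
\end{corollary}

This proves Conjecture 4.2 and answers Question 1 of \cite{GG}. Theorem \ref{t: main}(2)(iii) answers their Question 3, on the best exponent in case (B). We read these problems in the setting of \cite[Theorem 1.1]{GG}, from which they arise, so that $G$ has socle $S^r$.

Question 2 of \cite{GG} asks whether $k(X\wr H)=O(k(X)^r)$ for transitive $H\leq S_r$. This is false when $k(X)=2$, as observed by Hung, Mar\'oti and Mart\'inez Madrid \cite{HMM}. We show that it is true in all other cases.

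\begin{theorem}\label{t: wreath}
Let $X$ be a group with $k\geq 3$ conjugacy classes, and let $H\leq S_r$. Then $k(X\wr H)\leq k^r$. If $k\geq4$ and $H$ is transitive, then $k(X\wr H)\leq Ck^r/r$, and $k(X\wr H)\leq M(k,r)$ for $r\geq r_0$, where $C$ and $r_0$ are absolute constants.
\end{theorem}

\subsection{Context}
Exponential bounds for the class number of a permutation group go back to Kov\'acs and Robinson \cite{KR}. We will use three later ones: for $H\leq S_r$,
\begin{align}
k(H)&\leq 2^{r-1} &&\text{(Liebeck--Pyber \cite{LP})},\label{e: LP}\\
k(H)&\leq 3^{(r-1)/2}\ \text{ if } r\geq3 &&\text{(Mar\'oti \cite{Ma})},\label{e: Ma}\\
k(H)&\leq 5^{(r-1)/3}\ \text{ if } r\geq4 &&\text{(Garonzi--Mar\'oti \cite{GM})}.\label{e: GM}
\end{align}
For $G$ primitive of degree $n$, Mar\'oti \cite{Ma} proved that $k(G)\leq p(n)$, and that $k(G)\leq n^6$ unless the socle is a product of alternating groups. The exponents in \cite{GG} come from bounding $k(G)$ by the product of the class numbers of the base group and the top group. This loses a factor exponential in $r$.

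That loss was previously avoided for full wreath products with special top groups. Cyclic and regular top groups are treated in \cite[Proposition 8.5d]{Sch} and \cite[Lemma 4.3]{GG}. The closest earlier result is \cite[Theorem 1.1]{HMM}: if $H$ is semiprimitive, then $k(X\wr H)\leq k(X)^r$ provided $r$ or $k(X)$ is sufficiently large. Unlike our theorems, it does not depend on the classification of finite simple groups.

Our argument needs no structural information about the top group. We compare $G$ with the stabilizer of one factor, whose class number is bounded by induction. Most classes of $G$ give rise to at least two classes of the stabilizer. The remaining ones are so few that \eqref{e: LP} suffices to control them. To gain the further factor $1/r$, we run the induction on cosets, with a weight that records the number of factors moved. The counting of classes in cosets follows Gallagher \cite{Ga} and Fulman--Guralnick \cite[Section 2]{FG}; the latter authors also count classes of wreath products coset by coset in \cite{FG2}.

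Section \ref{sec: almost simple} contains two estimates for almost simple groups. Theorems \ref{t: main} and \ref{t: socle} and Corollary \ref{c: little o} are proved in Section \ref{sec: general}. In Section \ref{sec: comments} we prove Theorem \ref{t: wreath} and say what remains open.

\section{Almost simple groups}\label{sec: almost simple}

\subsection{Some preliminary results and notation}
The first lemma is standard, and holds for arbitrary groups.

\begin{lemma}\label{l: gallagher}
Let $H\leq G$ and $N\trianglelefteq G$, and put $Q=G/N$.
\begin{enumerate}
\item $k(H)/|G:H|\leq k(G)\leq |G:H|\,k(H)$, and $k(G)\leq k(N)k(Q)$.
\item Let $F(x,y)$ be the number of irreducible characters of $N$ fixed by both $x,y\in Q$. Then
\[
k(G)\leq\frac1{|Q|}\sum_{\substack{x,y\in Q\\ xy=yx}}F(x,y).
\]
Equality holds if $Q$ is cyclic, or if $G$ is a wreath product with base group $N$.
\end{enumerate}
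\end{lemma}

\begin{proof}
Item (1) is in \cite{Ga}. By Clifford theory and \cite{Ga}, at most $k(Q_\theta)$ irreducible characters of $G$ lie over an irreducible character $\theta$ of $N$. Equality holds when $\theta$ extends to its inertia group, as it does in the two cases listed (for wreath products, see \cite[Lemma 2.1]{HMM}). Now sum over the $Q$-orbits, using that $Q_\theta$ has $|Q_\theta|k(Q_\theta)$ commuting pairs.
\end{proof}

If $g$ normalizes a group $K$, then $K$ acts by conjugation on the coset $gK$. We call the orbits \emph{$K$-classes}, and write $k(gK)$ for their number.

\begin{lemma}\label{l: cosets}
Suppose that $g$ normalizes $K$.
\begin{enumerate}
\item The number $k(gK)$ is the average of $|C_K(u)|$ over $u\in gK$. It is also the number of $g$-invariant classes of $K$, and the number of $g$-invariant irreducible characters of $K$. In particular $k(gK)\leq k(K)$, and $k(gK)\leq k(\langle K,g\rangle)/2$ if $g\notin K$.
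\item Let $\pi$ be a homomorphism defined on $\langle K,g\rangle$, let $L=K\cap\ker\pi$, and let $u\in gK$. Every $K$-class in $gK$ lying above the $\pi(K)$-class of $\pi(u)$ meets $uL$. Hence there are at most $k(uL)$ such classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $|K|k(gK)$ commuting pairs $(u,v)\in gK\times K$. A given $v$ occurs in $|C_K(v)|$ pairs if $v^K$ is $g$-invariant, and in none otherwise. This proves the first two descriptions, and the third follows from Brauer's permutation lemma. Finally, each invariant character has $|\langle K,g\rangle:K|$ extensions to $\langle K,g\rangle$.

(2) Such a class contains some $v$ with $\pi(v)=\pi(u)$, and then $u^{-1}v\in L$.
\end{proof}

Class numbers of specific small groups are taken from the ATLAS \cite{ATLAS}.

\subsection{Classes and outer automorphisms}

\begin{lemma}\label{l: out}
There is an absolute constant $z>1$ such that
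\[
\kappa(A)^2\geq 4z^2\,|A:S|\,k(S)
\]
for every almost simple group $A$ with socle $S$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(A)$, $o=|A:S|$ and $s=k(S)$, so that $\kappa^2/(os)\geq\kappa/o\geq s/o$. It suffices to show that $\kappa^2>4os$ always, and that $\kappa/o\to\infty$ as $|S|\to\infty$. If $S$ is sporadic, the Tits group, or $A_d$ with $d\geq7$, then $o\leq2$ and $s\geq9$, and both claims are clear.

\textbf{Assume} that $S$ is of Lie type over $\F_q$, of untwisted rank $\ell$. For ${}^2B_2(Q)$, ${}^2G_2(Q)$ and ${}^2F_4(Q)$, we read $q^\ell$ as $Q$, $Q$ and $Q^2$, respectively. Let $I$ be the group of inner-diagonal automorphisms of $S$, and let $D=A\cap I$. We have $k(I)>q^\ell$ by \cite[Theorem 1.1]{FG}, and so $\kappa\geq k(D)>q^\ell/|I:D|$. Since $o\leq|\Aut(S):I|\,|D:S|$, we get
\[
\kappa/o>q^\ell/|\Out(S)|.
\]
The right-hand side tends to infinity with $|S|$. From the orders of the outer automorphism groups \cite{ATLAS}, it is at least $4$ unless $S$ is $\POmega_8^+(2)$, $\POmega_8^+(3)$, or one of the groups in Table \ref{tab: small}.

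For these groups we are still done if $4o<s$. This covers $\POmega_8^+(2)$, where $s=53$ and $o\leq6$, and $\POmega_8^+(3)$, where $s=114$ and $o\leq24$. Table \ref{tab: small} lists all remaining values of $o$, together with a subgroup $B$ of $A$ (up to conjugacy in $\Aut(S)$) such that $k(B)^2>4os$. For the two unitary groups we have used $k(I)>q^\ell$ again.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline\noalign{\smallskip}
$S$ & $s$ & $o$ & $B$ & $k(B)$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$A_5$ & 5 & 2 & $A$ & 7\\
$\PSL_2(7)$ & 6 & 2 & $A$ & 9\\
$\PSL_2(8)$ & 9 & 3 & $A$ & 11\\
$A_6$ & 7 & 2 & $A$ & $\geq8$\\
 & & 4 & $A$ & 13\\
$\Sz(8)$ & 11 & 3 & $A$ & 17\\
$\PSL_3(4)$ & 10 & 4 & $\PSigmaL_3(4)$ & 14\\
 & & 3, 6, 12 & $\PGL_3(4)$ & 22\\
$\PSU_3(8)$ & 28 & 9, 18 & $\PGU_3(8)$ & $>64$\\
$\PSU_4(3)$ & 20 & 8 & $\PGU_4(3)$ & $>27$\\
\noalign{\smallskip}\hline\noalign{\medskip}
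\end{tabular}
\caption{The small cases in Lemma \ref{l: out}.}
\label{tab: small}
\end{table}

\subsection{Linear groups}
Let $\phi_i(t)=t^i\prod_{p\mid t}(1-p^{-i})$, the product being over primes. Thus $\sum_{t\mid h}\phi_i(t)=h^i$, and a cyclic group of order $t$ has $\phi_2(t)$ generating pairs. Put $c_d=k(\GL_d(q))$ and $h=(d,q-1)$. By \cite{Mac} (see also \cite[Subsection 3.2]{FG}),
\begin{align}
(q-1)\,k(\PGL_d(q))&=\sum_{t\mid h}\phi_1(t)\,c_{d/t},\label{e: pgl}\\
(q-1)\,h\,k(\PSL_d(q))&=\sum_{a,b\mid h,\ ab\mid d}\phi_1(a)\phi_2(b)\,c_{d/ab}.\label{e: psl}
\end{align}
Here $c_1=q-1$, $c_2=q^2-1$, $c_3=q^3-q$ and $c_4=q^4-q$. In general, $c_d\leq q^d$ by \cite[Subsection 3.2]{FG}.

\begin{lemma}\label{l: linear}
Let $B$ be a group in (B), of degree $m=(q^d-1)/(q-1)$, and let $\alpha=\log13/\log10$. Then $k(B)<m^\alpha$, unless $B=\PGammaL_2(9)$, with $k(B)=13=m^\alpha$, or $B=\PGammaL_2(4)$, with $k(B)=7$.
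\end{lemma}

\begin{proof}
We will use that $m^\alpha>m+1$ for $m\geq6$, that $m^\alpha>1.5m$ for $m\geq36$, and that $m^\alpha>1.6m$ for $m\geq73$.

Let $\Gamma=\PGL_d(q)$, $B_0=B\cap\Gamma$ and $e=|B:B_0|$. For a divisor $j$ of $e$, put $q_j=q^{1/j}$, and choose $g_j\in B$ inducing the field automorphism $x\mapsto x^{q_j}$ modulo $\Gamma$. Lemmas \ref{l: gallagher}(2) and \ref{l: cosets}(1) give
\begin{equation}\label{e: field}
k(B)=\frac1e\Big(k(B_0)+\sum_{1<j\mid e}\phi_2(j)\,k(g_jB_0)\Big).
\end{equation}
By Shintani descent \cite[Section 2]{FG}, $k(g_j\Gamma)=k(\PGL_d(q_j))$. If $y\in\Gamma$ conjugates one element of $g_jB_0$ to another, then $yB_0$ is a fixed point of $g_j$ on $\Gamma/B_0$. This group is cyclic of order dividing $h$, and $g_j$ acts on it as the $q_j$-th power map. Therefore
\begin{equation}\label{e: shintani}
k(g_jB_0)\leq(h,q_j-1)\,k(\PGL_d(q_j)).
\end{equation}

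\textbf{Assume first} that $d\geq3$. We have $k(B_0)\leq u:=h\,k(\PSL_d(q))$, and we claim that $u\leq1.5m$. If $h=1$, then \eqref{e: psl} gives $u\leq m+1$. For $(d,h)=(3,3)$, $(4,2)$ and $(4,4)$, it gives $u=m+9$, $m+4q+6$ and $m+4q+20$, respectively, and the claim holds. Let $d\geq5$ and $h>1$, so that $q\geq3$. In \eqref{e: psl}, the coefficients with $ab=2$ add up to at most $4$, and all coefficients add up to at most $h^3$. Hence
\[
u\leq m+1+2q^{d/2}+h^2q^{d/3}.
\]
If $d\geq6$, the last two terms are at most $\frac29q^{d-1}$ and $\frac4{27}q^{d-1}$, and the claim follows. If $d=5$, then $h=5$ and $q\geq11$, and it follows again.

For $(d,q)=(3,4)$ the possible values of $k(B)$ are $10$, $14$, $20$ and $22$, all smaller than $21^\alpha$. We exclude this case from now on. If $e=1$, the claim settles the case $m\geq36$. When $m<36$ we have $h=1$, and so $k(B)\leq m+1<m^\alpha$.

Let $e\geq2$. By \eqref{e: pgl} and \eqref{e: shintani},
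\[
k(g_jB_0)\leq q_j^d+(q_j-2)q_j^{d/2}\leq1.3\,q^{d/j}.
\]
The function $j^2q^{d/j}$ decreases for $j\leq\frac d2\ln q$, and $e\leq\log_2q<\frac d2\ln q$. So $\phi_2(j)q^{d/j}\leq4q^{d/2}$ in each of the at most $e/2$ terms of the sum in \eqref{e: field}. Thus $k(B)\leq0.75m+2.6q^{d/2}$. As $q$ is not prime and $(d,q)\neq(3,4)$, we have $m\geq73$ and $q^{d/2}\leq0.31m$. We conclude that $k(B)<1.6m<m^\alpha$.

\textbf{Assume now} that $d=2$. Then $k(B_0)\leq q+h$, which settles the case $e=1$. By \eqref{e: shintani}, $k(g_jB_0)\leq h(q_j+h)$. If $e\geq2$ and $q\geq81$, then \eqref{e: field} gives
\[
k(B)\leq\tfrac12(q+2)+2(\sqrt q+2)\log_3q<1.6q<m^\alpha.
\]
For the middle inequality, check $q=81$ and note that the ratio of the two sides is monotone. For $e\geq2$ and $q=8$, $16$, $25$, $27$, $32$, $49$, $64$, formula \eqref{e: field} gives $k(B)\leq11$, $17$, $34$, $36$, $21$, $52$, $46$, respectively. Each of these is smaller than $(q+1)^\alpha$. Finally, for $q=4$ we have $k(\PGammaL_2(4))=7$, and for $q=9$ the groups $\PSigmaL_2(9)$, $M_{10}$ and $\PGammaL_2(9)$ have $11$, $8$ and $13$ classes.
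\end{proof}

\section{The general case}\label{sec: general}

In Subsections \ref{subsec: weighted} and \ref{subsec: transitive}, $A$ is an arbitrary group and $S$ is an arbitrary normal subgroup of $A$. We set
\[
s=k(S),\quad o=|A:S|,\quad \kappa=\max_{S\leq B\leq A}k(B),\quad \beta=\sqrt{os},\quad \gamma=\min\{o,\beta\}.
\]
A subgroup of $A\wr S_r$ is \emph{admissible} if it contains $S^r$. The group $A\wr S_r$ acts on $\{1,\ldots,r\}$, and words such as \emph{transitive}, \emph{cycle} and \emph{fixed point} refer to this action. We denote images in $S_r$ by bars, and the components of $u\in A\wr S_r$ by $u_1,\ldots,u_r\in A$. Let $\sigma(u)$ be the number of points moved by $u$.

\subsection{A weighted count}\label{subsec: weighted}

\begin{lemma}\label{l: cycles}
Let $N\leq A^r$ be admissible, and let $u\in A\wr S_r$ normalize $N$. If $u$ has $t$ cycles, including fixed points, then $k(uN)\leq\beta^{2t}$.
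\end{lemma}

\begin{proof}
Let $v\in uN$. An element of $(A/S)^r$ that commutes with the image of $v$ in $(A/S)\wr S_r$ is determined by one component from each cycle. By Lemma \ref{l: cosets}(1), the image of $uN$ therefore consists of at most $o^t$ classes under $N/S^r$. Likewise, a $v$-invariant class of $S^r$ is determined by one class of $S$ for each cycle, so $k(vS^r)\leq s^t$. Now apply Lemma \ref{l: cosets}(2).
\end{proof}

Let $K$ be admissible, and let $g\in A\wr S_r$ normalize $K$. For $u\in gK$, let $\omega(u)$ be the number of orbits of $C_K(u)$ on the set of fixed points of $u$. This is constant on $K$-classes. The next lemma shows that classes with $\omega\leq1$ are rare.

\begin{lemma}\label{l: rare}
Let $x\in\bar g\bar K$ have $f$ fixed points and $t$ nontrivial cycles. Consider the $K$-classes in $gK$ lying above the $\bar K$-class of $x$. If $f=0$, there are at most $\beta^{2t}$ of them. If $f\geq1$, at most $\kappa\gamma^{f-1}\beta^{2t}$ of them have $\omega=1$.
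\end{lemma}

\begin{proof}
Let $N=K\cap A^r$, and choose $u\in gK$ with $\bar u=x$. Every class under consideration meets $uN$, so the case $f=0$ follows from Lemma \ref{l: cycles}.

Let the fixed points of $x$ be $1,\ldots,f$, with $f\geq1$. Call $v\in uN$ \emph{uniform} if $v_1,\ldots,v_f$ are all conjugate in $A$. If an element commuting with $v$ maps a fixed point $i$ to $j$, then $v_i$ and $v_j$ are conjugate in $A$. So $\omega(v)=1$ implies that $v$ is uniform, and it suffices to count the $N$-classes of uniform elements.

Let $N_i$ be the subgroup of elements of $N$ whose first $i$ components are trivial, so that $N_0=N$. Let $B_i$ be the projection of $N_{i-1}$ to the $i$-th factor; then $S\leq B_i\leq A$. We apply Lemma \ref{l: cosets}(2) to the projections onto the factors $1,\ldots,f$ in turn. At step $i$ we have a coset $vN_{i-1}\subseteq uN$. We choose a $B_i$-class in $v_iB_i$, and pass to a coset of $N_i$ above it.

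At the first step there are at most $k(B_1)\leq\kappa$ choices. At step $i\geq2$, all elements of the coset have the same first component $a$, and only the $B_i$-classes contained in $a^A$ can lead to uniform elements. Their number is at most $|A:B_i|\leq o$. It is also at most $k(v_iB_i)\leq k(B_i)\leq s|B_i:S|$. The product of the two bounds $|A:B_i|$ and $s|B_i:S|$ is $\beta^2$, so there are at most $\gamma$ choices.

After step $f$ we are left with a coset of $N_f$. By Lemma \ref{l: cycles}, applied to the $r-f$ moved points, it consists of at most $\beta^{2t}$ classes under $N_f$.
\end{proof}

For a real number $z\geq1$, define
\[
Z(gK)=\sum_u z^{\sigma(u)},
\]
where $u$ runs over representatives of the $K$-classes in $gK$. In particular $k(K)\leq Z(K)$.

\begin{proposition}\label{p: weighted}
Assume that $z\geq1$ and $2z\beta\leq\kappa$. Then $Z(gK)\leq\kappa^r$ for every $r$, every admissible $K\leq A\wr S_r$, and every $g\in A\wr S_r$ normalizing $K$.
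\end{proposition}

\begin{proof}
We use induction on $r$. If $r=1$, then $Z(gK)=k(gK)\leq k(K)\leq\kappa$. Let $r\geq2$.

\textbf{Assume first} that $\langle K,g\rangle$ is intransitive. Then it preserves a proper nonempty subset $\Delta$ and its complement $\Delta'$. Write $u=(u_\Delta,u_{\Delta'})$ accordingly, and let $L$ be the kernel of $u\mapsto u_\Delta$ on $K$. Both $L$ and the image of $K$ are admissible, on $\Delta'$ and on $\Delta$ respectively. By Lemma \ref{l: cosets}(2) and induction, the classes above the class of a given $u_\Delta$ contribute at most
\[
z^{\sigma(u_\Delta)}Z(u_{\Delta'}L)\leq z^{\sigma(u_\Delta)}\kappa^{|\Delta'|}.
\]
Summing over the classes of the elements $u_\Delta$ and using induction again, we get $Z(gK)\leq\kappa^{|\Delta|}\kappa^{|\Delta'|}=\kappa^r$.

\textbf{Assume now} that $\langle K,g\rangle$ is transitive. We claim that
\begin{equation}\label{e: stabilizer}
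\sum_u\omega(u)z^{\sigma(u)}\leq\kappa^r,
\end{equation}
the sum being again over the $K$-classes in $gK$. If $K$ is intransitive, then $g$ permutes the orbits of $K$ in one nontrivial cycle. So no element of $gK$ has a fixed point, and the sum is zero.

If $K$ is transitive, let $K_1$ be the stabilizer in $K$ of the point $1$. The elements of $gK$ fixing $1$ form a coset $g'K_1$. Consider the orbits of $K$ on pairs $(u,i)$, where $u\in gK$ fixes $i$. Exactly $\omega(u)$ of them lie above the class of $u$, and by transitivity they correspond bijectively to the $K_1$-classes in $g'K_1$. So the sum in \eqref{e: stabilizer} equals $Z(g'K_1)$. This is at most $\kappa^r$ by the intransitive case, proving the claim.

Now subtract half of the sum in \eqref{e: stabilizer} from $Z(gK)$. A class with $\omega\geq2$ leaves a nonpositive contribution, a class with $\omega=1$ leaves half of its weight, and a class with $\omega=0$ leaves all of it. By Lemma \ref{l: rare},
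\begin{equation}\label{e: key}
Z(gK)\leq\frac{\kappa^r}2+\sum_xw(x),\qquad
w(x)=\begin{cases}z^r\beta^{2t}&\text{if }f=0,\\[2pt] \frac12z^{r-f}\kappa\gamma^{f-1}\beta^{2t}&\text{if }f\geq1.\end{cases}
\end{equation}
Here $x$ runs over the $\bar K$-classes in $\bar g\bar K$, and has $f$ fixed points and $t$ nontrivial cycles.

Since $2t\leq r-f$, $\gamma\leq\beta$ and $z\beta\leq\kappa/2$, we have $w(x)\leq(\kappa/2)^r$ in both cases. By \eqref{e: LP}, the number of terms is at most $k(\bar K)\leq2^{r-1}$. Hence $\sum_xw(x)\leq\kappa^r/2$, which completes the induction.
\end{proof}

\subsection{Transitive groups}\label{subsec: transitive}
Throughout this subsection we assume that $2\beta\leq\kappa$, and that $z>1$ is a number for which the conclusion of Proposition \ref{p: weighted} holds. In particular, admissible subgroups of $A\wr S_r$ have at most $\kappa^r$ classes. Put $\lambda=2/\ln z$.

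\begin{lemma}\label{l: product}
Let $N\leq A^r$ be admissible. If $N$ is not the direct product of its $r$ projections, then $k(N)\leq\frac78\kappa^r$.
\end{lemma}

\begin{proof}
We may assume that the intersection $D$ of $N$ with the first factor is smaller than the projection of $N$ to that factor. Let $Q\leq A^{r-1}$ be the projection of $N$ to the other factors, and let $L\trianglelefteq Q$ be the image of $\{v\in N:v_1\in D\}$. Then $L$ is admissible and $L\neq Q$.

Choose $y\in Q\setminus L$. By Lemma \ref{l: cosets}(1), $y$ fixes at most $\kappa^{r-1}/2$ classes of $L$. So the number $b$ of $Q$-classes contained in $L$ satisfies
\[
b\leq\tfrac12\big(k(L)+\kappa^{r-1}/2\big)\leq\tfrac34\kappa^{r-1}.
\]
For $v\in N$, at most $k(v_1D)$ classes of $N$ lie above the class of the image of $v$ in $Q$. By Lemma \ref{l: cosets}(1), this number is at most $\kappa$, and it is at most $\kappa/2$ if $v_1\notin D$. Therefore
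\[
k(N)\leq\kappa b+\tfrac\kappa2\big(k(Q)-b\big)=\tfrac\kappa2\big(k(Q)+b\big)\leq\tfrac78\kappa^r.\qedhere
\]
\end{proof}

\begin{proposition}\label{p: transitive}
Let $G\leq A\wr S_r$ be admissible and transitive. Then
\begin{equation}\label{e: one over r}
k(G)\leq\frac{1+\lambda}{r+\lambda}\,\kappa^r.
\end{equation}
Suppose further that $r\geq10$ and $r>\lambda(\lambda+2)\ln r$. If $k(G)\geq\kappa^r/r$, then $\bar G$ is regular and $G\cap A^r$ is the direct product of its projections. In any case, $k(G)\leq M(\kappa,r)$.
\end{proposition}

\begin{proof}
Let $G_1$ be the stabilizer of the point $1$, and let $T$ be the sum of $\sigma(u)$ over representatives $u$ of the classes of $G$. Count the triples $(u,v,i)$ in which $u,v\in G$ commute and both fix $i$. Their number is $r|G_1|k(G_1)=|G|k(G_1)$. On the other hand, a pair $(u,v)$ has at least $r-\sigma(u)-\sigma(v)$ common fixed points, and the sum of $\sigma(u)$ over all commuting pairs is $|G|T$. Hence
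\begin{equation}\label{e: triples}
rk(G)-2T\leq k(G_1)\leq\kappa^r.
\end{equation}
Since $z^\sigma\geq1+\sigma\ln z$, we have $k(G)+T\ln z\leq Z(G)\leq\kappa^r$. In other words, $2T\leq\lambda(\kappa^r-k(G))$. Substituting into \eqref{e: triples} gives \eqref{e: one over r}.

Now let $r$ be as in the second part. As $M(\kappa,r)\geq\kappa^r/r$, we may assume that $k(G)\geq\kappa^r/r$. By convexity, $k(G)z^{T/k(G)}\leq Z(G)\leq\kappa^r$, whence $2T\leq\lambda k(G)\ln r$. So \eqref{e: triples} yields
\[
k(G_1)\geq k(G)(r-\lambda\ln r)\geq\Big(1-\frac{\lambda\ln r}r\Big)\kappa^r>\frac{1+\lambda}{2+\lambda}\,\kappa^r.
\]
Suppose that $G_1$ has an orbit $\Delta$ with $|\Delta|\geq2$. By \eqref{e: one over r}, the projection of $G_1$ to the factors in $\Delta$ has at most $\frac{1+\lambda}{2+\lambda}\kappa^{|\Delta|}$ classes. The kernel of the projection has at most $\kappa^{r-|\Delta|}$ classes. By Lemma \ref{l: gallagher}(1), this contradicts the last display. So $H=\bar G$ is regular.

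We apply Lemma \ref{l: gallagher}(2) with $N=G\cap A^r$. A nonidentity element of $H$ has at most $r/2$ cycles. So Lemmas \ref{l: cosets}(1) and \ref{l: cycles} give $F(x,y)\leq\beta^r\leq(\kappa/2)^r$ for $(x,y)\neq(1,1)$. Thus
\[
\kappa^r\leq rk(G)\leq k(N)+r^22^{-r}\kappa^r,
\]
and $k(N)>\frac78\kappa^r$ because $r\geq10$. By Lemma \ref{l: product}, $N$ is the direct product of its projections.

An irreducible character of $N$ fixed by $x$ and $y$ is now determined by one tensor factor for each orbit of $\langle x,y\rangle$. Hence $F(x,y)\leq\kappa^{r/|\langle x,y\rangle|}$, and so $k(G)\leq M(\kappa,r)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t: socle}]
With the absolute constant $z>1$ of Lemma \ref{l: out}, we have $2z\beta\leq\kappa$. The upper bounds follow from Propositions \ref{p: weighted} and \ref{p: transitive}, with $C=1+\lambda$ and with $r_0$ depending only on $\lambda$. If $k(B)=\kappa$ and $H$ is regular, then Lemma \ref{l: gallagher}(2) holds with equality for $B\wr H$, and $F(x,y)=\kappa^{r/|\langle x,y\rangle|}$. So the best choice of $H$ gives $k(B\wr H)=M(\kappa,r)$.
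\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
By \cite[Theorem 1.1]{GG}, either (1) holds, or $S^r\leq G\leq A\wr S_r$ in product action with $A$ exceptional. In the latter case, primitivity forces $G$ to be transitive on the factors. Theorem \ref{t: socle} then gives the two displayed bounds. In particular $k(G)\leq\kappa(A)^r$, and the inequality is strict if $r\geq2$.

If $A$ is in Table \ref{tab: exceptions}, then $\kappa(A)=k(A)$ by \cite[Lemma 3.2]{GG}. If $A$ is in (A), then $\kappa(A)=k(A)\leq p(d)$, because $k(A_d)<k(S_d)$ by \cite[Corollary 2.7]{FG}. If $A$ is in (B), then every group between $S$ and $A$ is $2$-transitive. So in all cases there is a primitive group $S\leq B\leq A$ with $k(B)=\kappa(A)$. The group $B\wr H$ of Theorem \ref{t: socle} is then primitive in product action, and attains the bound $M(\kappa(A),r)$.

Item (ii) is now immediate, and item (iii) follows from Lemma \ref{l: linear}. In Table \ref{tab: exceptions} we have $k(A)<m$, except when $(k(A),m)$ is $(15,12)$, $(26,24)$ or $(30,28)$. The first of these has the largest value of $\log k(A)/\log m$, which proves (i).
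\end{proof}

\begin{proof}[Proof of Corollary \ref{c: little o}]
If $\kappa(A)\leq m$, then Theorem \ref{t: socle} gives $k(G)\leq Cn/r$, and $k(G)<n$ for $r\geq2$. If $\kappa(A)>m$, take $B$ as in the previous proof. Then $k(B\wr C_r)\geq\kappa(A)^r/r$, which is not $O(m^r)$. The last assertion is read from Table \ref{tab: exceptions}, where $\kappa(A)=k(A)$.
\end{proof}

\section{Further comments}\label{sec: comments}

\subsection{Conjugacy classes in wreath products}
We apply Section \ref{sec: general} with $S=A=X$. The admissible groups are then exactly the groups $X\wr H$ with $H\leq S_r$, and we have $\kappa=\beta^2=k$ and $\gamma=1$. The hypothesis $2z\beta\leq\kappa$ of Proposition \ref{p: weighted} was used only to show that
\begin{equation}\label{e: needed}
\sum_xw(x)\leq k^r/2
\end{equation}
in \eqref{e: key}. For small $k$ we check this inequality directly.

\begin{proof}[Proof of Theorem \ref{t: wreath}]
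\textbf{Assume first} that $k\geq4$, and take $z=1.05$. If $k\geq5$, then $2z\beta\leq k$. If $k=4$, then $w(x)\leq2.1^r$ for all $x$. For $r\geq3$, inequality \eqref{e: needed} follows from \eqref{e: Ma}, since $3^{(r-1)/2}\,2.1^r\leq4^r/2$. For $r=2$, the sum is at most $2+4.41<8$. So the conclusion of Proposition \ref{p: weighted} holds for every $k\geq4$. Since $2\beta\leq k$, Proposition \ref{p: transitive} gives the remaining statements.

\textbf{Assume now} that $k=3$, and take $z=1$. As $Z(gK)=k(gK)\leq k(K)$, we need only treat $g=1$ in the induction. So we have to verify \eqref{e: needed} when $x$ runs over the classes of a transitive group $H\leq S_r$, with $r\geq2$. Here $w(x)=3^t$ if $f=0$, and $w(x)=3^{t+1}/2$ otherwise. If $r$ is odd, then $w(x)\leq3^{(r+1)/2}/2$, and we conclude by \eqref{e: Ma}.

Let $r$ be even. Then $w(x)=3^{r/2}$ if $x$ is a fixed-point-free involution, and $w(x)\leq3^{r/2}/2$ otherwise. Let $\iota$ be the number of classes of fixed-point-free involutions in $H$. It is enough to show that
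\[
k(H)+\iota\leq3^{r/2}.
\]
Since $\iota\leq k(H)-1$, this is clear for $r=2$. For $r=4$, $6$ and $12$ it holds because \eqref{e: GM} gives $k(H)\leq5$, $14$ and $365$, respectively. For $r\geq14$ it holds because $2\cdot5^{(r-1)/3}\leq3^{r/2}$.

For $r=8$ and $10$, \eqref{e: GM} gives $k(H)\leq42$ and $125$, respectively. A Sylow $2$-subgroup $D_8\wr C_2$ of $S_8$ has $9+8=17$ fixed-point-free involutions, and so does a Sylow $2$-subgroup of $S_{10}$. Every class of involutions of $H$ meets a given Sylow $2$-subgroup of $H$, so $\iota\leq17$. This suffices in both cases.
\end{proof}

Neither condition on $k$ in Theorem \ref{t: wreath} can be relaxed. For $r$ even and $H=C_2\wr C_{r/2}$, we have $k(X\wr H)\geq2\,k(X\wr C_2)^{r/2}/r$. If $k=2$, this lower bound is $2\cdot5^{r/2}/r$, which is the example of \cite{HMM}. If $k=3$, it is $2\cdot3^r/r$, which exceeds $M(3,r)$ for large $r$.

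\subsection{What remains open}
We have not determined the least admissible $\delta$ in Theorem \ref{t: main}(1). It is at least $\log67/\log135=0.857\ldots$, as shown by the groups $\SO_8^+(2)\wr C_r$ on $135^r$ points. We have made no attempt to optimize $C$ and $r_0$. Finally, our theorems do not cover primitive groups with abelian socle, for which the corresponding question is the non-coprime $k(GV)$-problem \cite{GT}.

\end{document}
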